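# Finite length and sharp rates for second order forward-backward dynamical systems with definable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system $\ddot x(t)+\gamma(t)\dot x(t)+\lambda(t)B(x(t))=0$, where $B:\mathbb R^n\to\mathbb R^n$ is cocoercive and need not be a gradient. If $B$ is semialgebraic or, more generally, definable in an o-minimal structure, we prove that every trajectory has finite length and that $\|B(x(t))\|=o(1/t)$. Under a Hölder error bound of exponent $\theta$ the trajectory converges with rate $\mathcal O(t^{-\theta/(1-\theta)})$. This exponent is optimal and is twice the one given by the Fejér monotonicity argument. The same statements hold for the iterates of every definable averaged operator with a fixed point, hence for the forward-backward, Douglas–Rachford and primal-dual algorithms. For these iterations, an example in the plane shows that definability cannot be dropped.

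## 1. Introduction and preliminaries

We are concerned with the second order dynamical system
$$\ddot x(t)+\gamma(t)\dot x(t)+\lambda(t)B(x(t))=0,\tag{1}$$
where $B$ is $\beta$-cocoercive for some $\beta>0$, that is,
$$\delta(x,y):=\langle Bx-By,x-y\rangle\ge\beta\|Bx-By\|^2\quad\forall x,y,$$
and $S:=\operatorname{Zer}B$ is nonempty. Following work on constant coefficients in [1, 3], Boţ and Csetnek [6] proved that the trajectories of (1) converge weakly to $S$ and that $\dot x,\ddot x,Bx$ are square integrable. They deduced the convergence of forward-backward dynamics for monotone inclusions. Their only rate is an ergodic one, for the case where $B$ is a gradient.

Square integrability corresponds to a residual of order $o(1/\sqrt t)$. The same order governs the iteration $x_{k+1}=Tx_k$ of an averaged operator, and thus most splitting algorithms. It cannot be improved in infinite dimensions [10], nor uniformly over problems in the plane [15]. Residuals of order $\mathcal O(1/k)$ and $o(1/k)$ have been obtained by changing the algorithm [19, 7]. For the unchanged algorithm, better rates are known under an error bound
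$$\operatorname{dist}(x,S)\le C\|Bx\|^\theta\quad\text{for all }x\text{ near the limit point},\tag{2}$$
with $\theta\in(0,1)$ and $B=\operatorname{Id}-T$. Borwein, Li and Tam [5] proved that the iterates then converge with rate $\mathcal O(k^{-\theta/(2(1-\theta))})$, and applied this to semialgebraic problems. For continuous time results under such regularity assumptions we refer to [8, 14, 22].

Much more is known for gradient systems. By the theorems of Łojasiewicz [20] and Kurdyka [18], bounded gradient trajectories of analytic and of definable functions have finite length. Versions exist for second order systems [16], proximal algorithms [2] and sweeping processes [9]. For convex functions, finite length also follows from [21]. These arguments use an objective function or a moving set. A monotone operator provides neither, and its trajectories may spiral.

In this paper we prove a theorem of Łojasiewicz–Kurdyka type for cocoercive operators. For definable $B$, the functions $\dot x,\ddot x,Bx$ are integrable and of order $o(1/t)$, and under (2) the exponent of [5] doubles (Theorems 6 and 9). Thus, on each fixed definable problem, the classical splitting methods reach asymptotically the order $o(1/k)$ known for their accelerated variants. To our knowledge, neither the finite length nor these rates were known for general semialgebraic averaged operators. The constants depend on the operator and on the trajectory, so there is no conflict with [15].

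The idea is the following. A long trajectory of almost constant speed has to rotate with little dissipation, and cocoercivity makes the rotation slow. Definability then yields a one-parameter family of such rotations with varying frequency. Monotonicity, however, prevents neighbouring rotations with little dissipation from having different frequencies. Section 2 quantifies this, Section 3 applies it to (1), and Section 4 treats splitting methods. The selection of extremal curves follows Kurdyka [18], and the dyadic martingale in Section 3 is a standard device from quantitative differentiation.

Throughout, *definable* refers to a fixed o-minimal structure on the real field. Examples are the semialgebraic sets and the structure generated by the globally subanalytic sets and the exponential function. We use the following facts from [11, 12], where $\operatorname{Var}$ denotes total variation.

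**(F1)** Sets described by first order formulas in definable data are definable. Every definable family of nonempty sets has a definable selection.

**(F2)** The domain of a definable function of one variable splits into finitely many points and intervals on which the function is $C^1$ and monotone. In a definable family the number of pieces is bounded. Hence a definable family of maps from an interval into a fixed ball has uniformly bounded variation.

**(F3)** If $f>0$ is definable and $|\log f(v)|=\mathcal O(\log(1/v))$ as $v\downarrow0$, then $p=\lim\log f(v)/\log(1/v)$ exists, and $f(sv)/f(v)\to s^{-p}$ uniformly for $s\in[1/2,1]$. Indeed, $-vf'(v)/f(v)$ has a limit by (F2), which equals $p$ by l'Hôpital's rule.

**(F4)** If $B$ is continuous and semialgebraic, then (2) holds on every bounded set for some $\theta\in(0,1)$.

The letters $c,C$ denote positive constants which may change from line to line.

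## 2. Monotonicity estimates for definable operators

Let $B:\mathbb R^n\to\mathbb R^n$ be definable and $\beta$-cocoercive. Fix $x^*\in S$, a rational $q\in(0,1)$, and a bounded nondecreasing definable function $\ell$ on $(0,1]$ with $\ell(v)\ge v^q$. Put
$$\Omega(v)=\{x:\ \|Bx\|\le v,\ \|x-x^*\|\le\ell(v)\}.$$

**Definition.** A nonnegative function $\Lambda$, defined for $v>0$ near $0$, is *small* if $\Lambda(v)=\mathcal O(\ell(v))$ and $\sum_j\Lambda(2^{-j})<+\infty$.

The function $v^q$ is small, and sums of small functions are small. If $\xi$ is a definable curve with $\|\xi(v)-x^*\|\le\ell(v)$, then $v\mapsto\operatorname{Var}_{[v/2,v]}\xi$ is small, because the coordinates of $\xi$ are monotone near $0$.

We fix $\eta\in(0,1)$. The first lemma will limit straight motion.

**Lemma 1.** *The definable function*
$$\rho(v)=\max\{\|x-y\|:\ x,y\in\Omega(v),\ \langle By,x-y\rangle\ge\eta v\|x-y\|\}$$
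*is small.*

**Proof.** Clearly $\rho\le2\ell$, and by (F2) we may assume that $\rho>0$ near $0$. Select maximizers $x(v),y(v)$ definably and put $e(v)=(x(v)-y(v))/\rho(v)$. Both $e(v)$ and $By(v)/v$ converge as $v\downarrow0$, and their inner product is at least $\eta$.

Let $M\ge4/\eta$ be a power of $2$. For $v$ near $0$, the vector $G=By(Mv)-Bx(v)$ satisfies $\langle G,e(v)\rangle\ge M\eta v/2-v\ge v$ and $\|G\|\le(M+1)v$. By monotonicity,
$$0\le\langle G,y(Mv)-x(v)\rangle\le(M+1)v\,\|y(Mv)-y(v)\|-v\rho(v).$$
Hence $\rho(v)\le(M+1)\operatorname{Var}_{[v,Mv]}y$, which is summable over $v=2^{-j}$. ∎

Rotation will be detected by quadruples $X=(x_1,\dots,x_4)$. We write $g_i=Bx_i$, denote by $\bar x$ and $\bar g$ the means of the $x_i$ and the $g_i$, and set
$$\Gamma(X)=\langle g_1-g_2,x_3-x_4\rangle,\qquad D(X)=\sum_{i<j}\delta(x_i,x_j).$$

**Lemma 2.** *Any two quadruples $X,X'$ satisfy*
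$$\big|\langle g_1-g_2,x_3'-x_4'\rangle+\langle x_1-x_2,g_3'-g_4'\rangle\big|\le16\langle\bar g-\bar g',\bar x-\bar x'\rangle+D(X)+D(X').\tag{3}$$

**Proof.** The numbers $m_{ij}=\delta(x_i,x_j')$ are nonnegative. The left-hand side equals $|m_{13}-m_{14}-m_{23}+m_{24}|$. Expanding around the means shows that the right-hand side equals $\sum_{i,j=1}^4m_{ij}$. ∎

For $v\in(0,1]$ and $\tau\ge1$ consider the compact set
$$\mathcal Q_\eta(v,\tau)=\{X\in\Omega(v)^4:\ \|x_i-x_j\|\le\tau v\ \ \forall i,j,\quad\Gamma(X)\ge\eta\tau v^2\}.$$
One may think of $v$ as the speed and of $1/\tau$ as the frequency of a rotation. On this set cocoercivity gives
$$D(X)\ge\beta\|g_1-g_2\|^2\ge\beta\eta^2v^2.\tag{4}$$
To $X\in\mathcal Q_\eta(v,\tau)$ we attach the normalized data
$$N=\Big(\frac{x_1-x_2}{\tau v},\ \frac{x_3-x_4}{\tau v},\ \frac{g_1}v,\dots,\frac{g_4}v\Big).$$
We measure $N$ by the largest of the six Euclidean norms, so that $\|N\|\le1$. The next lemma says that a change of frequency forces dissipation.

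**Lemma 3.** *Let $\kappa\in(0,1)$. For $s$ in a compact interval, let $X(s)\in\mathcal Q_\eta(v(s),\tau(s))$ with $v(s)\in[v/2,v]$, $\tau(s)\in[\tau,4\tau]$ and $D(X(s))\le d$. Assume that $\tau(\cdot)$ is continuous and monotone, that $\operatorname{Var}\tau(\cdot)\ge\kappa\tau$, and that $\operatorname{Var}N\le\eta\kappa/128$. Then*
$$\frac{\tau^2v^3}{d}\le C(P+\tau v),\qquad P:=\Big(\operatorname{Var}N+\frac{\operatorname{Var}v(\cdot)}{v}\Big)\operatorname{Var}\bar x,$$
*where $C$ depends only on $\eta$ and $\kappa$.*

**Proof.** We may assume that $P$ is finite. Take two members $X,X'$ of the family, with parameters $(v_1,\tau_1)$ and $(v_2,\tau_2)$. Put $\Delta=\|N-N'\|$ and $\hat\Gamma=\Gamma(X)/(\tau_1v_1^2)\ge\eta$. Then
$$\Big|\frac{\langle g_1-g_2,x_3'-x_4'\rangle}{v_1v_2\tau_2}-\hat\Gamma\Big|\le2\Delta,\qquad\Big|\frac{\langle x_1-x_2,g_3'-g_4'\rangle}{v_1v_2\tau_1}+\hat\Gamma\Big|\le2\Delta+\frac{2d}{\tau_1v_1^2},$$
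where the second estimate uses (3) for the pair $X,X$. We insert these in (3) and use $\|\bar g-\bar g'\|\le v\Delta+|v_1-v_2|$ to obtain
$$v_1v_2\big(\eta|\tau_2-\tau_1|-16\tau\Delta\big)\le16\big(v\Delta+|v_1-v_2|\big)\|\bar x-\bar x'\|+6d.\tag{5}$$

Divide the parameter interval into $m$ pieces, on each of which $\tau(\cdot)$ changes by at least $\kappa\tau/m$. For each of the maps $N$, $v(\cdot)$, $\bar x$, fewer than $m/4$ of the increments exceed $4/m$ times the total variation. So there is a piece on which none of the three does. At its endpoints, (5) gives
$$\frac{\eta\kappa\tau v^2}{8m}\le\frac{256\,vP}{m^2}+6d.$$
For $m=1+\lfloor4096P/(\eta\kappa\tau v)\rfloor$ this implies $6d\ge\eta\kappa\tau v^2/(16m)$, which proves the claim. ∎

For $z\in\mathbb R^n$ and $R>0$ define, with $\max\emptyset=0$,
$$L(v,\tau;z,R)=\max\Big\{\frac{\tau^2v^3}{D(X)}:\ X\in\mathcal Q_\eta(v,\tau),\ \|x_i-z\|\le R\ \ \forall i\Big\}.$$
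The following estimate takes the place of the Kurdyka–Łojasiewicz inequality.

**Theorem 4.** *Let $\bar\rho$ be a small definable function and let $\varepsilon>0$. There is a small function $\Lambda$ such that, for all $v$ near $0$ and all $z$ and $R$,*
$$\sum_{j\ge0:\ 2^j\le\bar\rho(v)/v}L(v,2^j;z,R)\le\varepsilon R+\Lambda(v).$$

**Proof.** (a) We first show that the definable function
$$L^*(v)=\sup\{\tau^2v^3/D(X):\ 1\le\tau\le\bar\rho(v)/v,\ X\in\mathcal Q_\eta(v,\tau)\},$$
with $\sup\emptyset=0$, is small. By (4), $L^*(v)\le C/v$. By (F2) we may assume that $L^*(v)>v^q$ near $0$, since otherwise $L^*(v)\le v^q$ near $0$.

Select definably $\tau(v)$ and $X(v)$ at which the quotient is at least $L^*(v)/2$. By (4),
$$c\,v^{(q-1)/2}\le\tau(v)\le C/v.$$
According to (F2) and (F3), near $0$ the function $\tau(\cdot)$ is continuous and decreasing, and $\tau(v/2)/\tau(v)\to2^p$ for some $p\in(0,1]$. Moreover, $L^*(s)\ge cL^*(v)$ for $s\in[v/2,v]$, so that
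$$D(X(s))\le C\tau(v)^2v^3/L^*(v)\quad\forall s\in[v/2,v].$$
The curve $N$ is bounded and definable, hence $\operatorname{Var}_{[v/2,v]}N\to0$. Lemma 3, applied on $[v/2,v]$ with $v(s)=s$ and $\kappa=(2^p-1)/2$, gives
$$L^*(v)\le C\big(\operatorname{Var}_{[v/2,v]}\bar x+\bar\rho(v)\big).$$
The right-hand side is small.

(b) Now we keep $v$ fixed and let $\tau$ vary. Select, definably in $(v,\tau,z,R)$, a minimizer $X(\tau)$ of $D$ among the elements of $\mathcal Q_{\eta/2}(v,\tau)$ with $\|x_i-z\|\le R$. If there is no such element, put $N(\tau)=0$ and $\bar x(\tau)=z$. By (F2), there is $C_1$, independent of $(v,z,R)$, with
$$\operatorname{Var}_{[1,+\infty)}N\le C_1,\qquad\operatorname{Var}_{[1,+\infty)}\bar x\le C_1R.$$

Let $0<\varepsilon_1\le\eta/512$, and call $j$ exceptional if $\operatorname{Var}_{[2^j,2^{j+1}]}N>\varepsilon_1$. There are at most $C_1/\varepsilon_1$ exceptional indices, and each contributes at most $L^*(v)$ to the sum.

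Let $j$ be any other index with $L(v,2^j;z,R)>0$, and let $X$ attain this maximum. Then $X\in\mathcal Q_{\eta/2}(v,\tau)$ for every $\tau\in[2^j,2^{j+1}]$, hence $D(X(\tau))\le D(X)$ on this interval. Lemma 3, with $\eta/2$ in place of $\eta$, $\kappa=1/2$ and constant $v(\cdot)$, gives
$$L(v,2^j;z,R)\le C_2\big(\varepsilon_1\operatorname{Var}_{[2^j,2^{j+1}]}\bar x+2^jv\big),$$
where $C_2$ depends only on $\eta$. The whole sum is therefore at most
$$C_1C_2\varepsilon_1R+2C_2\bar\rho(v)+C_1L^*(v)/\varepsilon_1.$$
It remains to choose $\varepsilon_1$ with $C_1C_2\varepsilon_1\le\varepsilon$. ∎

## 3. Finite length of the trajectories

We begin with a result on curves, which covers continuous and discrete time at once. The data $B,x^*,\ell$ are as in Section 2.

Let $x:[t_0,+\infty)\to\mathbb R^n$ be measurable and put $g=B\circ x$. Let $V:[t_0,+\infty)\to(0,1]$ be nonincreasing with limit $0$. We assume that there are constants $\mu,C_0>0$ and $c_0\in(0,1]$, and a function $\epsilon(t)\to0$, such that for all $t\ge t_0$ and $h\ge0$:

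**(H1)** $x(t)\in\Omega(V(t))$ and $\|x(t+h)-x(t)\|\le\max\{1,h\}V(t)$;

**(H2)** $\int_t^{\infty}\delta(x(r+h),x(r))\,dr\le C_0\max\{1,h\}^2V(t)^2$;

**(H3)** $\big\|x(t+h)-x(t)+\mu\int_t^{t+h}g\big\|\le(C_0+\epsilon(t)h)V(t)$;

**(H4)** $\int_t^{\infty}(c_0V(r)-\|g(r)\|)_+^2\,dr\le C_0V(t)^2$.

**Lemma 5.** *Under (H1)–(H4), the function $V$ is integrable and $V(t)=o(1/t)$. If $\ell(v)=\mathcal O(v^\theta)$ with $\theta\in(0,1)$, then $V(t)=\mathcal O(t^{-1/(1-\theta)})$.*

**Proof.** Consider the bounded intervals $W_v=\{t:\ v/2<V(t)\le v\}$. It is enough to find a small function $\Lambda_1$ such that
$$v\,|W_v|\le\Lambda_1(v)\quad\text{for }v\text{ near }0.\tag{6}$$
Indeed, summing (6) over $v=2^{-j}$ shows that $V$ is integrable, and monotonicity then gives $tV(t)\to0$. If $\ell(v)=\mathcal O(v^\theta)$, then (6) gives $|\{V>2^{-j}\}|\le C2^{j(1-\theta)}$, which is the last assertion.

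*Choice of constants.* Put $a_i=ic_0/(4(n+1))$ for $i=1,\dots,n+1$. The matrix $(a_{\min\{i,k\}}^2)_{i,k}$ is positive definite. Fix $\sigma\in(0,1)$ so small that $\zeta:=4\sqrt{\sigma/\mu}$ has the following properties: $\zeta<a_1$, $(n+1)^2\zeta\le1/4$, and the matrix stays invertible when its entries are changed by at most $5\zeta$.

We use Section 2 with $\eta=\sigma^3$. Let $\tau_0$ be a power of $2$ with $\sigma\tau_0\ge\max\{1,2C_0\}$, and put
$$\bar\rho(v)=2\big(\rho(v)/\sigma+\tau_0v\big).$$
This function is small by Lemma 1. Let $\tau_1$ be the largest power of $2$ not exceeding $\bar\rho(v)/v$. Then $\tau_1\ge\tau_0$ and $\rho(v)\le\sigma\tau_1v$.

Let $v$ be so close to $0$ that $\epsilon\le\sigma/2$ on $W_v$. If $|W_v|\le2\tau_1$, then $v|W_v|\le2\bar\rho(v)$. Otherwise, choose a closed interval $W\subseteq W_v$ whose length $w\ge|W_v|/2$ is a multiple of $\tau_1$. Cut $W$ into intervals of length $\tau_1$ and bisect these repeatedly, down to length $\tau_0$. We call all the resulting intervals *dyadic*.

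For any interval $I\subseteq W$ put $b_I=\frac1{v|I|}\int_Ig$, so that $\|b_I\|\le1$. If $I$ is dyadic of length $\tau$ and $p\le p'$ lie in $I$, then
$$\|x(p')-x(p)\|\le\tau v,\qquad\Big\|x(p')-x(p)+\mu\int_p^{p'}g\Big\|\le\sigma\tau v.\tag{7}$$

(a) *The longest dyadic intervals satisfy $\|b_I\|\le\zeta$.* Let $I=[p,p+\tau_1]$ and $r\in I$. By the definition of $\rho$,
$$\langle g(r),x(p)-x(r)\rangle\le v\rho(v)+\eta\tau_1v^2\le2\sigma\tau_1v^2.$$
By (7), $\mu\langle g(r),\int_p^rg\rangle\le3\sigma\tau_1v^2$. Integration over $I$ gives $\|b_I\|^2\le6\sigma/\mu\le\zeta^2$.

(b) *Most dyadic intervals are flat.* We call a dyadic interval $I$ of length $\tau$ *flat* if the mean of $|\Gamma(x(r_1),\dots,x(r_4))|$ over $I^4$ is at most $2\eta\tau v^2$.

We always have $|\Gamma|\le2\tau v^2$. So, if $I$ is not flat, then $|\Gamma|\ge\eta\tau v^2$ on a subset of $I^4$ of relative measure at least $\eta/2$. Up to an exchange of their first two points, these quadruples belong to $\mathcal Q_\eta(v,\tau)$. Their points lie within distance $R=wv$ of $z=x(\min W)$. Hence they satisfy $D\ge\tau^2v^3/L$, where $L=L(v,\tau;z,R)>0$. Since $D$ has six terms,
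$$\int_{I^2}\delta(x(r),x(r'))\,dr\,dr'\ge\frac{\eta\tau^4v^3}{12L}.$$
On the other hand, (H2) gives
$$\sum_{I\text{ dyadic},\ |I|=\tau}\ \int_{I^2}\delta(x(r),x(r'))\,dr\,dr'\le2C_0\tau^3v^2.\tag{8}$$
The nonflat intervals of length $\tau$ therefore have total length at most $24C_0L/(\eta v)$. We sum over $\tau$ and apply Theorem 4 with $\varepsilon=\eta/(96C_0)$. The union $U$ of all nonflat intervals satisfies
$$|U|\le w/4+C\Lambda(v)/v.\tag{9}$$

(c) *Consequences of flatness.* Let $I$ be flat of length $\tau$, and let $I'=[p,p']$ be $I$ or one of its halves. Choose subintervals $J\ni p$ and $J'\ni p'$ of $I$ of length $\sigma\tau\ge1$.

The mean of $|\Gamma|$ over $I^2\times J\times J'$ is at most $2\eta\sigma^{-2}\tau v^2=2\sigma\tau v^2$. For $r_3\in J$ and $r_4\in J'$, (H1) and (7) give
$$\big\|x(r_3)-x(r_4)-\mu v|I'|\,b_{I'}\big\|\le3\sigma\tau v.$$
So the mean of $|\langle g(r_1)-g(r_2),b_{I'}\rangle|$ over $I^2$ is at most $16\sigma v/\mu=\zeta^2v$. By Jensen's inequality,
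$$\frac1{|I|}\int_I\big|\langle g(r)/v-b_I,\,b_{I'}\rangle\big|\,dr\le\zeta^2.\tag{10}$$
If $I'$ is a half of $I$, we apply (10) to both $I'$ and $I$ and obtain
$$\|b_{I'}-b_I\|^2=\frac1{|I'|}\int_{I'}\langle g(r)/v-b_I,\,b_{I'}-b_I\rangle\,dr\le4\zeta^2.\tag{11}$$

(d) *The dimension argument.* Equip $W$ with normalized Lebesgue measure $\mathbb P$. Let $M_j(r)=b_I$, where $I\ni r$ is the dyadic interval of length $2^{-j}\tau_1$, for $j=0,\dots,j_*$ with $2^{-j_*}\tau_1=\tau_0$. This is the martingale of conditional expectations of $g/v$ for the dyadic filtration $(\mathcal F_j)$.

Let $T_i$ be the first $j$ with $\|M_j\|\ge a_i$, and put $T_i=j_*$ if there is none. Then $T_1\le\dots\le T_{n+1}$ are stopping times, and
$$Y_i:=M_{T_i}=\mathbb E[g/v\mid\mathcal F_{T_i}].$$
Consider the set
$$G=\{r\in W\setminus U:\ \|M_{j_*}(r)\|\ge c_0/4\}.$$
By (a) and (11), on $G$ we have $a_i\le\|Y_i\|\le a_i+2\zeta$, hence $|\|Y_i\|^2-a_i^2|\le4\zeta$.

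Let $F_i\supseteq G$ be the event that the dyadic interval reached at time $T_i$ is flat. It belongs to $\mathcal F_{T_i}$. For $i<k$, the conditional Jensen inequality and (10) give
$$\mathbb E\big[1_G|\langle Y_k-Y_i,Y_i\rangle|\big]\le\mathbb E\big[1_{F_i}|\langle g/v-Y_i,Y_i\rangle|\big]\le\zeta^2.$$

Suppose that at some point of $G$ we had $|\langle Y_k-Y_i,Y_i\rangle|\le\zeta$ for all $i<k$. The Gram matrix of $Y_1,\dots,Y_{n+1}$ would then differ from $(a^2_{\min\{i,k\}})$ by at most $5\zeta$ in each entry, and so be invertible. This is impossible for $n+1$ vectors in $\mathbb R^n$. By Markov's inequality,
$$\mathbb P(G)\le(n+1)^2\zeta\le1/4.\tag{12}$$

(e) *Conclusion.* Cocoercivity and (8) with $\tau=\tau_0$ give $\mathbb E\|g/v-M_{j_*}\|^2\le C/w$. Since $V>v/2$ on $W$,
$$(c_0/2-\|M_{j_*}\|)_+\le(c_0V-\|g\|)_+/v+\|g/v-M_{j_*}\|.$$
Together with (H4), this yields $\mathbb P(\|M_{j_*}\|<c_0/4)\le C/w$. Adding (9) and (12), we find
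$$1\le\frac12+\frac{C\Lambda(v)}{vw}+\frac Cw.$$
Thus $vw\le C(\Lambda(v)+v)$, and (6) follows. ∎

We return to (1) and make the following assumption.

**(A)** The functions $\gamma,\lambda:[0,+\infty)\to(0,+\infty)$ are locally absolutely continuous, $\dot\gamma$ and $\dot\lambda$ are integrable, and their limits $\gamma_\infty=\lim\gamma(t)$, $\lambda_\infty=\lim\lambda(t)$ satisfy $0<\lambda_\infty<\beta\gamma_\infty^2$.

The hypothesis (A1) of [6] requires $\dot\gamma\le0\le\dot\lambda$ and $\inf\beta\gamma^2/\lambda>1$. It implies (A). Since $B$ is Lipschitz continuous, (1) has a unique global $C^2$ solution for all initial data.

**Theorem 6.** *Let $B:\mathbb R^n\to\mathbb R^n$ be definable and $\beta$-cocoercive with $S\ne\emptyset$, let (A) hold, and let $x$ be a solution of (1). Then:*

*(i) $\dot x,\ddot x,Bx\in L^1([0,+\infty);\mathbb R^n)$, so the trajectory has finite length, and its limit $x^*$ belongs to $S$;*

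*(ii) $\|\dot x(t)\|+\|\ddot x(t)\|+\|B(x(t))\|=o(1/t)$;*

*(iii) if (2) holds near $x^*$ with $\theta\in(0,1)$, then*
$$\|\dot x(t)\|+\|\ddot x(t)\|+\|B(x(t))\|=\mathcal O\big(t^{-\frac1{1-\theta}}\big),\qquad\|x(t)-x^*\|=\mathcal O\big(t^{-\frac\theta{1-\theta}}\big).$$

*If $B$ is semialgebraic, then (iii) always applies for some $\theta\in(0,1)$.*

**Proof.** Put $g=B\circ x$ and $\phi=|\dot\gamma|+|\dot\lambda|$. Choose $t_0$ and $\nu\in(0,1)$ with $\lambda\le\nu^2\beta\gamma^2$ on $[t_0,+\infty)$. We work on this interval.

We use a variant of the energy estimates in [1, 6]. Suppose that, almost everywhere,
$$\ddot y+\gamma\dot y+\lambda k=f,\qquad\langle y,k\rangle\ge\beta\|k\|^2.$$
The function $E=\frac12\|\gamma y+\dot y\|^2+\frac12\|\dot y\|^2$ is comparable to $\|y\|^2+\|\dot y\|^2$, and
$$\dot E=-\gamma\lambda\langle y,k\rangle-2\lambda\langle\dot y,k\rangle-\gamma\|\dot y\|^2+\langle\gamma y+2\dot y,f\rangle+\dot\gamma\langle\gamma y+\dot y,y\rangle.$$
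Since $2\lambda|\langle\dot y,k\rangle|\le\nu(\gamma\lambda\langle y,k\rangle+\gamma\|\dot y\|^2)$, we obtain
$$\dot E+c\big(\langle y,k\rangle+\|\dot y\|^2\big)\le C\phi E+C\sqrt E\,\|f\|.\tag{13}$$
We apply this inequality three times.

First, take $y=x-z$ with $z\in S$, $k=g$ and $f=0$. Gronwall's lemma shows that $\dot x,g\in L^2$ and that
$$\|x(r)-z\|\le C\big(\|x(t)-z\|+\|\dot x(t)\|\big)\quad\forall r\ge t\ge t_0,\tag{14}$$
with $C$ independent of $z$.

Second, take $y=\dot x$, $k=\dot g$ and $f=-\dot\gamma\dot x-\dot\lambda g$. The inequality $\langle\dot x,\dot g\rangle\ge\beta\|\dot g\|^2$ follows from cocoercivity by taking difference quotients. By (1), $\sqrt E$ is now comparable to $\|\dot x\|+\|g\|$. Thus (13) becomes $\dot E+c\|\ddot x\|^2\le C\phi E$. With this constant $C$ and a large $K$, put
$$V(t)^2=KE(t)\exp\Big(C\int_t^\infty\phi\Big).$$
Then $V$ is nonincreasing, and
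$$\|\dot x\|+\|\ddot x\|+\|g\|\le V\le C(\|\dot x\|+\|g\|),\qquad\int_t^\infty\|\ddot x\|^2\le CV(t)^2.\tag{15}$$
If $V$ vanishes at some time, the trajectory is eventually constant. So we assume $V>0$.

As $V\in L^2$, we have $V(t)\to0$. The trajectory is bounded by (14), so it has a cluster point $x^*\in S$, and (14) shows that $x(t)\to x^*$. Choosing in (14) a point $z\in S$ nearest to $x(t)$ and letting $r\to+\infty$, we get
$$\|x(t)-x^*\|\le C\big(\operatorname{dist}(x(t),S)+V(t)\big).$$
Fix a closed ball $\mathbb B$ centered at $x^*$ and a rational $q\in(0,1)$. In case (iii), choose them so that (2) holds on $\mathbb B$ and $q\ge\theta$. Put
$$\ell(v)=K'\big(v^q+\max\{\operatorname{dist}(u,S):\ u\in\mathbb B,\ \|Bu\|\le v\}\big).\tag{16}$$
For large $K'$, and after increasing $t_0$, we have $V\le1$ and (H1) holds. In case (iii), $\ell(v)=\mathcal O(v^\theta)$.

Third, take $y=x(\cdot+h)-x$, $k=g(\cdot+h)-g$ and
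$$f(r)=(\gamma(r)-\gamma(r+h))\,\dot x(r+h)+(\lambda(r)-\lambda(r+h))\,g(r+h).$$
By (15), $\sqrt E\le ChV(t)$ on $[t,+\infty)$, and $\int_t^\infty\|f\|\le hV(t)\int_0^\infty\phi$. Integration of (13) gives (H2).

With $\mu=\lambda_\infty/\gamma_\infty$, equation (1) reads
$$\gamma_\infty(\dot x+\mu g)=-\ddot x+(\gamma_\infty-\gamma)\dot x+(\lambda_\infty-\lambda)g.$$
Its integral over $[t,t+h]$ gives (H3) with $\epsilon(t)=\gamma_\infty^{-1}\int_t^\infty\phi$. Finally, (1) and (15) imply $c_0V\le\|g\|+\|\ddot x\|$ for some $c_0\in(0,1]$, so (H4) follows from (15).

All assertions now follow from Lemma 5, (15), (F4) and the bound $\|x(t)-x^*\|\le\int_t^\infty V$. ∎

**Remark 7.** The rates in (iii) are attained. Let $n=1$, let $\theta$ be rational, and put $Bx=\operatorname{sign}(x)\min\{|x|,1\}^{1/\theta}$. Take $\gamma,\lambda$ constant, $\dot x(0)=0$, and $x(0)>0$ close to $0$. The trajectory stays in the region $-\gamma x/2\le\dot x\le0$. Hence $u=x+\dot x/\gamma$ lies in $[x/2,x]$ and satisfies $\dot u=-(\lambda/\gamma)x^{1/\theta}$. It follows that $x(t)$ is comparable to $t^{-\theta/(1-\theta)}$.

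## 4. Forward-backward dynamical systems and splitting algorithms

We now consider the problem of finding $x$ with $0\in Ax+Fx$. Here $A:\mathbb R^n\rightrightarrows\mathbb R^n$ is maximally monotone, $F$ is $\beta_F$-cocoercive, and $\operatorname{Zer}(A+F)\neq\emptyset$. For $s\in(0,2\beta_F)$ let
$$T=(\operatorname{Id}+sA)^{-1}\circ(\operatorname{Id}-sF).$$
The forward-backward system of [6] is
$$\ddot x(t)+\gamma(t)\dot x(t)+\lambda(t)\big[x(t)-T(x(t))\big]=0.\tag{17}$$

**Corollary 8.** *Suppose that $A$ and $F$ have definable graphs and that (A) holds with $\beta=1-s/(4\beta_F)$. Let $x$ solve (17) and put $p(t)=T(x(t))$. Then:*

*(i) the trajectory has finite length and converges to some $x^*\in\operatorname{Zer}(A+F)$;*

*(ii) $\operatorname{dist}\big(0,(A+F)p(t)\big)=o(1/t)$;*

*(iii) if $B=\operatorname{Id}-T$ satisfies (2) near $x^*$, then the rates of Theorem 6(iii) hold, and the quantity in (ii) is $\mathcal O(t^{-1/(1-\theta)})$;*

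*(iv) if, in addition to (iii), $A=\partial\varphi$ and $F=\nabla\psi$ with $\varphi,\psi$ convex, then*
$$(\varphi+\psi)(p(t))-\min(\varphi+\psi)=\mathcal O\big(t^{-\frac{1+\theta}{1-\theta}}\big).$$

**Proof.** The operator $T$ is $2\beta_F/(4\beta_F-s)$-averaged, and its fixed points are the zeros of $A+F$ (see [4, 6]). Hence $B=\operatorname{Id}-T$ is $\beta$-cocoercive. It is definable by (F1), so Theorem 6 applies. Moreover,
$$s^{-1}(x-p)-Fx+Fp\in(A+F)p,$$
and this vector has norm at most $(s^{-1}+\beta_F^{-1})\|Bx\|$. This proves (i)–(iii). Statement (iv) follows from the subgradient inequality and $\|p-x^*\|\le\|x-x^*\|$. ∎

The discrete result concerns arbitrary averaged operators. Recall that $T$ is averaged if and only if $\operatorname{Id}-T$ is $\beta$-cocoercive for some $\beta>1/2$.

**Theorem 9.** *Let $T:\mathbb R^n\to\mathbb R^n$ be definable and averaged with respect to some inner product. Assume that $\operatorname{Fix}T\neq\emptyset$, and let $x_{k+1}=Tx_k$. Then:*

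*(i) $\sum_k\|x_{k+1}-x_k\|<+\infty$, and the limit $x^*$ belongs to $\operatorname{Fix}T$;*

*(ii) $\|x_k-Tx_k\|=o(1/k)$;*

*(iii) if $B=\operatorname{Id}-T$ satisfies (2) near $x^*$ with $\theta\in(0,1)$, as it always does for semialgebraic $T$, then*
$$\|x_k-Tx_k\|=\mathcal O\big(k^{-\frac1{1-\theta}}\big),\qquad\|x_k-x^*\|=\mathcal O\big(k^{-\frac\theta{1-\theta}}\big).$$

**Proof.** After a linear change of variables the inner product is the standard one. Cocoercivity of $B$ gives
$$\|Tx-Ty\|^2\le\|x-y\|^2-(2-1/\beta)\,\delta(x,y).\tag{18}$$
As usual, it follows that $\|Bx_k\|$ is nonincreasing with limit $0$, that $x_k\to x^*\in S$, and that $\|x_k-x^*\|\le2\operatorname{dist}(x_k,S)$. We may assume that $Bx_k\ne0$ for all $k$.

Put $x(t)=x_{\lfloor t\rfloor}$ and $V(t)=2\|B(x(t))\|$, and define $\ell$ by (16). Then (H1) holds for large $t_0$. Condition (H3) holds with $\mu=1$ and $\epsilon=0$, and (H4) holds with $c_0=1/2$. Summing (18) along the pairs $(x_{j+m},x_j)$ gives
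$$(2-1/\beta)\sum_{j\ge k}\delta(x_{j+m},x_j)\le\|x_{k+m}-x_k\|^2\le m^2\|Bx_k\|^2.$$
Since $\lfloor r+h\rfloor-\lfloor r\rfloor$ is $\lfloor h\rfloor$ or $\lfloor h\rfloor+1$, this implies (H2). Lemma 5 completes the proof. ∎

**Remark 10.** Theorem 9 applies to the proximal point, forward-backward and Douglas–Rachford iterations for definable monotone operators, whenever a solution exists. It applies to the Douglas–Rachford sequence underlying the alternating direction method of multipliers [13]. It also covers the primal-dual hybrid gradient method, which under the usual strict step size condition is firmly nonexpansive for a suitable inner product [17].

For instance, on every semidefinite program whose optimality system has a solution, these last two methods have fixed point residual $\mathcal O(k^{-1-\varepsilon})$ for some $\varepsilon>0$. No strict complementarity or nondegeneracy is needed.

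Discretizing (1) with constant coefficients gives the relaxed inertial scheme
$$x_{k+1}=x_k+\alpha(x_k-x_{k-1})-\varrho Bx_k.\tag{19}$$

**Corollary 11.** *Let $B$ be as in Theorem 6, let $\alpha\in[0,1)$, and let $0<\varrho<2\beta(1-\alpha)^2/(1+\alpha)$. Then the iterates of (19) have finite length, converge to some $x^*\in S$, and satisfy $\|Bx_k\|=o(1/k)$. Under (2), $\|Bx_k\|$ and $\|x_k-x^*\|$ obey the rates of Theorem 9(iii).*

**Proof.** The scheme iterates the definable map $\Phi(x,w)=(x+w^+,w^+)$, where $w^+=\alpha w-\varrho Bx$. Put $m=2\beta(1-\alpha)^2/\varrho>1+\alpha$, and choose $a$ with $\alpha(m-\alpha)<a<m-1$. Consider the Euclidean norm
$$\|(y,w)\|_*^2=\|(1-\alpha)y+\alpha w\|^2+a\|w\|^2.$$
Take two states, and let $y,w,w^+,b$ denote the differences of the corresponding values of $x,w,w^+,Bx$. Then
$$\|(y+w^+,w^+)\|_*^2-\|(y,w)\|_*^2=-2\varrho(1-\alpha)\langle y,b\rangle+(1+a)\|w^+\|^2-(\alpha^2+a)\|w\|^2.$$
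We have $\langle y,b\rangle\ge\beta\|b\|^2$ and
$$\varrho^2\|b\|^2=\|w^+-\alpha w\|^2\ge(1-\alpha)\big(\|w^+\|^2-\alpha\|w\|^2\big).$$
So the difference of the squared norms is at most $-c(\|w\|^2+\|w^+\|^2)$. The two values of $\operatorname{Id}-\Phi$ differ by $(-w^+,w-w^+)$, and therefore $\Phi$ is averaged for $\|\cdot\|_*$.

Its fixed point set is $S\times\{0\}$, and $\|(\operatorname{Id}-\Phi)(x,w)\|$ is comparable to $\|w\|+\|Bx\|$. Thus (2) carries over to $\operatorname{Id}-\Phi$, and Theorem 9 applies. ∎

We close by showing that finite dimensionality alone gives no improvement of the exponent $1/2$.

**Theorem 12.** *There are a $1$-cocoercive operator $B$ on $\mathbb R^2$ with $\operatorname{Zer}B=\{0\}$ and an orbit $x_{k+1}=x_k-Bx_k$ of infinite length such that $\limsup_kk^p\|Bx_k\|=+\infty$ for every $p>1/2$.*

**Proof.** Identify $\mathbb R^2$ with $\mathbb C$. Put $r_0=1$ and, for $j\ge1$,
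$$\omega_j=(r_{j-1}/16)^j,\qquad r_j=\omega_jr_{j-1},\qquad B_j=\big((2^j+\mathrm i/\omega_j)\operatorname{Id}+r_j\,\partial|\cdot|\big)^{-1}.$$
As the inverse of a maximally monotone and $2^j$-strongly monotone operator, $B_j$ is everywhere defined and $2^j$-cocoercive. It vanishes exactly on $\{|x|\le r_j\}$. Elsewhere, $g=B_jx$ solves $x=(2^j+\mathrm i/\omega_j)g+r_jg/|g|$, so that
$$\frac{|x|-r_j}{2^j+1/\omega_j}\le|g|\le\omega_j|x|,\qquad\langle g,x\rangle=2^j|g|^2+r_j|g|.$$
Let $B=\sum_jB_j$. Since $\sum_j2^{-j}=1$, the Cauchy–Schwarz inequality shows that $B$ is $1$-cocoercive. Also $|Bx|\le|x|/8$ and $\operatorname{Zer}B=\{0\}$. The orbit starting at $x_0=1$ therefore converges to $0$, with $\frac78|x_k|\le|x_{k+1}|\le|x_k|$.

On the annulus $r_{j-1}/4\le|x|\le r_{j-1}$, the operators $B_i$ with $i<j$ vanish, and $\sum_{i>j}|B_ix|\le2\omega_j^2|x|$. For large $j$ we obtain on this annulus
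$$|Bx|\ge\omega_j|x|/2,\qquad\langle Bx,x\rangle\le2^{j+1}\omega_j^2|x|^2.$$
Hence $|x_{k+1}|^2\ge(1-2^{j+2}\omega_j^2)|x_k|^2$ there. The orbit spends at least $c\,2^{-j}\omega_j^{-2}$ steps in the annulus, and each has length at least $\omega_jr_{j-1}/8$.

The length accumulated in the annulus is at least $c\,2^{-j}r_{j-1}/\omega_j$. At the last of these steps, $k^p\|Bx_k\|\ge c\,2^{-jp}r_{j-1}\omega_j^{1-2p}$. For $p>1/2$, both bounds tend to $+\infty$ as $j\to+\infty$. ∎

## References

[1] H. Attouch, F. Alvarez, *The heavy ball with friction dynamical system for convex constrained minimization problems*, Lecture Notes in Econom. and Math. Systems 481, Springer, 2000.

[2] H. Attouch, J. Bolte, *On the convergence of the proximal algorithm for nonsmooth functions involving analytic features*, Math. Program. 116 (2009).

[3] H. Attouch, P.-E. Maingé, *Asymptotic behavior of second-order dissipative evolution equations combining potential with non-potential effects*, ESAIM Control Optim. Calc. Var. 17 (2011).

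[4] H.H. Bauschke, P.L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., Springer, 2017.

[5] J.M. Borwein, G. Li, M.K. Tam, *Convergence rate analysis for averaged fixed point iterations in common fixed point problems*, SIAM J. Optim. 27 (2017).

[6] R.I. Boţ, E.R. Csetnek, *Second order forward-backward dynamical systems for monotone inclusion problems*, SIAM J. Control Optim. 54 (2016).

[7] R.I. Boţ, D.-K. Nguyen, *Fast Krasnosel'skiĭ–Mann algorithm with a convergence rate of the fixed point iteration of o(1/k)*, SIAM J. Numer. Anal. 61 (2023).

[8] E.R. Csetnek, A. Eberhard, M.K. Tam, *Convergence rates for boundedly regular systems*, Adv. Comput. Math. 47 (2021).

[9] A. Daniilidis, D. Drusvyatskiy, *Sweeping by a tame process*, Ann. Inst. Fourier 67 (2017).

[10] D. Davis, W. Yin, *Convergence rate analysis of several splitting schemes*, in: Splitting Methods in Communication, Imaging, Science, and Engineering, Springer, 2016.

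[11] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[12] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[13] J. Eckstein, D.P. Bertsekas, *On the Douglas–Rachford splitting method and the proximal point algorithm for maximal monotone operators*, Math. Program. 55 (1992).

[14] A. Freund, N. Pischke, *Effective rates for continuous-time quasi-Fejér monotone dynamical systems*, arXiv:2603.23708.

[15] G. Gu, J. Yang, *Tight sublinear convergence rate of the proximal point algorithm for maximal monotone inclusion problems*, SIAM J. Optim. 30 (2020).

[16] A. Haraux, M.A. Jendoubi, *Convergence of solutions of second-order gradient-like systems with analytic nonlinearities*, J. Differential Equations 144 (1998).

[17] B. He, X. Yuan, *Convergence analysis of primal-dual algorithms for a saddle-point problem: from contraction perspective*, SIAM J. Imaging Sci. 5 (2012).

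[18] K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998).

[19] F. Lieder, *On the convergence rate of the Halpern-iteration*, Optim. Lett. 15 (2021).

[20] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Università di Bologna, 1984.

[21] P. Manselli, C. Pucci, *Maximum length of steepest descent curves for quasi-convex functions*, Geom. Dedicata 38 (1991).

[22] *Convergence rates of inertial dynamics under metric subregularity*, arXiv:2612.08217.
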